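# Decay of correlations for the 1d Random Field Ising Model with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic Ising chain with couplings $J(n)$ of order $n^{-2+\alpha}$ and i.i.d. random fields has a unique Gibbs measure when $\alpha\le\frac12$. We determine the decay of correlations in this whole range, including the marginal value $\alpha=\frac12$. At every positive temperature and for every non-degenerate law of the field, the susceptibility $\chi$ is finite. The averaged truncated two-point function is asymptotic to $\beta\chi^2J(n)$, and the influence of the exterior of $[-L,L]$ on the central spin is asymptotic to $\beta\chi\sum_{|y|>L}J(|y|)$. These are the high temperature laws, so no phase with slow decay appears, however weak the disorder. For Gaussian fields we obtain the exponent of the boundary influence uniformly down to zero temperature.

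*AMS Subject Classification:* 60K35, 82B20, 82B44. *Key words:* long range interaction, random field, decay of correlations, disagreement percolation.

## 1 Introduction

The subject of this paper is the Ising chain with ferromagnetic couplings $J(n)\simeq n^{-2+\alpha}$ in an external field made of independent, identically distributed random variables. We ask how fast its Gibbs measure decorrelates when the temperature is low and the disorder is weak.

Without the field, the chain orders at low temperature for $\alpha\in[0,1)$ [Dy, FS]. At the marginal value $\alpha=0$ it has an intermediate phase in which correlations decay with a varying exponent [IN]. Above the critical temperature the two-point function is asymptotic to $\beta\chi^2J(n)$ [NS, Ao].

The random field moves the marginal value to $\frac12$. For $\alpha\in(\frac12,1)$ order survives weak disorder. This was proved by Cassandro, Orlandi and Picco [COP1] in part of the range, and by Ding, Huang and Maia [DHM] in all of it. For $\alpha\le\frac12$, Aizenman and Wehr [AW] proved uniqueness of the Gibbs measure by an argument that gives no rate. The unique measure was studied in [COP2], where the lengths of the runs of equal spins are estimated at low temperature and weak disorder.

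Neither result excludes a phase with slowly decaying correlations. The marginal case is the most delicate, because the energy of a domain and the fluctuation of the field in it have the same order at all scales. Simulations of bond-diluted versions of the chain at $\alpha=\frac12$ and zero temperature have been read as evidence of a transition at positive disorder [LP, DH].

The analogous question for the planar nearest neighbour model with Gaussian fields was settled in [Ch, AP, DX, AHP], with exponential decay as the final answer. See [DHP] for other finite range systems. For the long range chain we know of no earlier determination of the decay at low temperature and weak disorder, and of no rate at all in this regime when $\alpha=\frac12$.

We show that for all $\alpha\le\frac12$, all positive temperatures and all non-degenerate field distributions, correlations decay exactly as they do at high temperature. No symmetry, density or moment of the field is required.

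The proof uses disagreement percolation for two replicas. Its link with surface tension comes from [AP, AHP], and we combine it with small perturbations of the field, as in [Ch, DX]. Two ingredients are new.

First, we bound the surface tension by the minimal cut of the disagreement cluster, where the cut may depend on the entire cluster. In [AHP] the cut has to be non-anticipatory. In one dimension the minimal cut is quadratic in the density of disagreements, and this supplies the gain that is missing at $\alpha=\frac12$.

Second, we show that the resulting power law forces the size of a disagreement cluster to have finite moments of all orders. After that, a long connection is made by one long edge, as in the pure model [NS, Ao].

## 2 Model, notations and main results

### 2.1. The model

Let $h=(h_x)_{x\in\mathbb Z}$ be i.i.d. real random variables that are not a.s. constant, with law $\mathbb P$ and expectation $\mathbb E$. The strength of the disorder, and any uniform field, are part of the law of $h_0$. We call the field *regular* if $h_0$ has a bounded density that is bounded away from zero on compact sets. Gaussian fields are regular.

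The couplings are $J_{xy}=J(|x-y|)$, with $J(0)=0$ and
$$0\le J(n)\le A\,n^{-2+\alpha},\qquad \alpha\le\tfrac12. \tag{2.1}$$
For the exact asymptotics we also assume
$$\lim_{n\to\infty}n^{2-\alpha}J(n)\in(0,\infty). \tag{2.2}$$
The model of [COP2] satisfies both conditions. For a finite $\Lambda\subset\mathbb Z$ and a boundary condition $\eta$, let
$$H^\eta_\Lambda(\sigma)=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y-\sum_{x\in\Lambda,\,y\notin\Lambda}J_{xy}\sigma_x\eta_y-\sum_{x\in\Lambda}h_x\sigma_x,\qquad \sigma\in\{-1,1\}^\Lambda .$$
The Gibbs measure is $\mu^\eta_\Lambda=e^{-\beta H^\eta_\Lambda}/Z^\eta_\Lambda$, with expectation $\langle\cdot\rangle^\eta_\Lambda$. At $\beta=\infty$ it is defined as the limit $\beta\to\infty$.

For real $r\ge0$ put $Q_r(x)=\{y\in\mathbb Z:|y-x|\le r\}$ and $Q_r=Q_r(0)$. The boundary influence is
$$m(L)=\mathbb E\,\Delta_0^{Q_L},\qquad \Delta_x^\Lambda=\tfrac12\big(\langle\sigma_x\rangle^+_\Lambda-\langle\sigma_x\rangle^-_\Lambda\big).$$
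By the FKG inequality, $\mu^\eta_\Lambda$ increases stochastically with $\eta$ and with $h$, and $\Delta^\Lambda_x\in[0,1]$ decreases as $\Lambda$ grows.

If $m(L)\to0$, the infinite volume Gibbs measure $\mu$ is a.s. unique. We then write $\langle\cdot\rangle$ for its expectation, $\langle\sigma_x;\sigma_y\rangle$ for its covariances, and
$$\chi_x=\sum_y\langle\sigma_x;\sigma_y\rangle,\qquad \chi=\mathbb E\chi_0,\qquad \phi(L)=\sum_{|y|>L}J(|y|).$$
Constants $c,C$ may depend on $J$, $\beta$ and the law of $h_0$, and may change from line to line.

### 2.2. Main results

**Theorem 2.1.** *Assume (2.1) and $0<\beta<\infty$. For all $L,n,k\ge1$,*
$$m(L)\le CL^{-1+\alpha},\qquad \big(\mathbb E\,\langle\sigma_0;\sigma_n\rangle^k\big)^{1/k}\le C_k\,n^{-2+\alpha}, \tag{2.3}$$
$$\mathbb E\langle\sigma_0;\sigma_n\rangle\le\mathbb E\langle\sigma_0\sigma_n\rangle-(\mathbb E\langle\sigma_0\rangle)^2\le Cn^{-2+\alpha}. \tag{2.4}$$
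*In particular $0<\chi<\infty$.*

**Theorem 2.2.** *Assume (2.1), (2.2) and $0<\beta<\infty$. As $n\to\infty$,*
$$\frac{\langle\sigma_0;\sigma_n\rangle}{J(n)}-\beta\chi_0\chi_n\to0\quad\text{in }L^1(\mathbb P). \tag{2.5}$$
*Moreover*
$$\lim_{n\to\infty}\frac{\mathbb E\langle\sigma_0;\sigma_n\rangle}{J(n)}=\beta\chi^2,\qquad \lim_{L\to\infty}\frac{m(L)}{\phi(L)}=\beta\chi. \tag{2.6}$$

**Theorem 2.3.** *Assume (2.1) with $0<\alpha\le\frac12$, and let the field be regular. For all $\varepsilon>0$ and $L\ge1$, with constants independent of $\beta\in[1,\infty]$,*
$$c\,\phi(L)\le m(L)\le\begin{cases}CL^{-1+\alpha},&\alpha<\frac12,\\ C_\varepsilon L^{-\frac12+\varepsilon},&\alpha=\frac12.\end{cases}$$

Theorem 2.1 also describes the typical configurations on scales much larger than the runs of [COP2].

**Corollary 2.4.** *Assume (2.1) and $0<\beta<\infty$. Under the averaged measure $\mathbb E\mu$, the process $n^{-1/2}\sum_{1\le x\le ns}(\sigma_x-\mathbb E\langle\sigma_0\rangle)$, $s\in[0,1]$, converges in law to a Brownian motion with positive finite variance.*

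**Remark.** By [DHM], the range $\alpha\le\frac12$ cannot be enlarged. At zero temperature our results are less complete. They concern only $m(L)$, and at $\alpha=\frac12$ they give its exponent but leave a factor $L^\varepsilon$.

### 2.3. Disagreement percolation

Let $\beta<\infty$, let $\Lambda$ be finite, and let $h\le h'$ be two field configurations. Under $P_\Lambda$ the following objects are independent:

- a configuration $\sigma$ with law $\mu_\Lambda^+$ in the field $h'$, and a configuration $\sigma'$ with law $\mu^-_\Lambda$ in the field $h$;
- the edges $xy$, $x,y\in\mathbb Z$, each *open* with probability $p_{xy}=1-e^{-4\beta J_{xy}}$;
- the sites $x\in\Lambda$, each *marked* with probability $1-e^{-2\beta(h'_x-h_x)}$.

Extend $\sigma,\sigma'$ by their boundary values and put $V=\{x:\sigma_x>\sigma'_x\}$, so that $\Lambda^c\subset V$. Write $x\leftrightarrow y$ if $x$ and $y$ are joined by an open path in $V$, possibly of length zero. Let $K_x=\{y:x\leftrightarrow y\}$. Let $\mathcal C$ be the set of $x$ that are so joined to a marked site or to $\Lambda^c$.

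Outside Section 3 we take $h'=h$, so there are no marks. When $\mu$ is unique, $P$ denotes the same construction with $\sigma$ and $\sigma'$ both drawn from $\mu$. Bold letters $\mathbf P_\Lambda,\mathbf P,\mathbf E_\Lambda,\mathbf E$ include the average over the fields.

An *arm* in $Q_r(x)$ is an open path from $x$ that ends either at a marked site of the box or at its first site outside the box, and whose sites in the box belong to $V$. The following facts are proved in the Appendix.

**Lemma 2.5.**

(a) *$P_\Lambda(x\in\mathcal C)=\frac12\big(\langle\sigma_x\rangle^+_\Lambda[h']-\langle\sigma_x\rangle^-_\Lambda[h]\big)$. If $\mu$ is unique, $\langle\sigma_x;\sigma_y\rangle=4P(x\leftrightarrow y)$.*

(b) *Let $U_i\subset\Lambda$ be disjoint, and let $f_i\ge0$ be an increasing function of $V\cap U_i$. Then $E_\Lambda\prod_if_i\le\prod_iE_{U_i}f_i$.*

(c) *Let $U_i=Q_{r_i}(x_i)\subset\Lambda$ be disjoint. The $P_\Lambda$-probability that there are edge-disjoint arms, one in each $U_i$, is at most $\prod_iP_{U_i}(x_i\in\mathcal C)$. Requiring also that an edge $e$ be open and unused by the arms gives a further factor $p_e$.*

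*Parts (b) and (c) also hold with $P$ in place of $P_\Lambda$.*

Arms in disjoint boxes that all follow the orientation of one rooted forest are edge-disjoint. Indeed, an edge can only be used by the arm whose box contains its tail.

## 3 A power law upper bound

For a finite $\Lambda$, and for $X,Y\subset\mathbb Z$, set
$$F(h)=\frac1\beta\log\frac{Z_\Lambda^+[h]}{Z^-_\Lambda[h]},\qquad J(X,Y)=\sum_{x\in X,\,y\in Y}J_{xy}.$$
Then $\partial F/\partial h_x=2\Delta_x^\Lambda$ and $|F|\le2J(\Lambda,\Lambda^c)$. This section is devoted to the following estimate.

**Proposition 3.1.** *Assume (2.1) with $0<\alpha\le\frac12$, and $\beta<\infty$. Then $m(L)\le C_\varepsilon L^{-1/2+\varepsilon}$ for all $\varepsilon>0$. If $\alpha<\frac12$, then $m(L)\le CL^{-1+\alpha}$. For regular fields these bounds hold uniformly in $\beta\in[1,\infty]$.*

We first bound the increments of $F$ by a minimal cut, and then exhibit a cheap cut.

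**Lemma 3.2.** *If $h\le h'$ differ only on $B\subset\Lambda$, then*
$$F(h')-F(h)\le4\,E_\Lambda\Big[\min_{B\subset S\subset\Lambda}J(\mathcal C\cap S,\mathcal C\setminus S)\Big].$$

*Proof.* We use the random cluster representation (A.1) of the Appendix. There $\Lambda^c$ is a single vertex $\partial$, and the marks are edges to a vertex $g$. By (A.2),
$$F(h')-F(h)=-\beta^{-1}\log P_\Lambda(g\not\leftrightarrow\partial).$$

Condition on $s=(\sigma+\sigma')/2$, on $\mathcal C$, and on the edges among the remaining sites. The set $\omega$ of open edges on $(\mathcal C\cap\Lambda)\cup\{g,\partial\}$ then has weight $w(\omega)=\prod_{e\in\omega}v_e$. It ranges over the family $\mathcal F$ of configurations in which every vertex is joined to $g$ or to $\partial$.

Fix $S$, which may depend on $\mathcal C$. Let $\Pi$ be the set of edges from $\mathcal C\cap S$ to $((\mathcal C\cap\Lambda)\setminus S)\cup\{\partial\}$. Suppose that $\omega\in\mathcal F$ contains a self-avoiding path from $g$ to $\partial$. Since $B\subset S$, this path uses an edge of $\Pi$. After that edge is deleted, each of its endpoints is still joined to $g$ or to $\partial$, so the configuration remains in $\mathcal F$.

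Repeating this, we write every $\omega\in\mathcal F$ as a disjoint union $\omega'\cup\pi$, where $\pi\subset\Pi$, $\omega'\in\mathcal F$, and $g\not\leftrightarrow\partial$ in $\omega'$. Hence
$$\sum_{\omega\in\mathcal F}w(\omega)\le\prod_{e\in\Pi}(1+v_e)\sum_{\omega'\in\mathcal F:\ g\not\leftrightarrow\partial}w(\omega').$$
The product equals $\exp\{4\beta J(\mathcal C\cap S,\mathcal C\setminus S)\}$, and its inverse bounds the conditional probability of $\{g\not\leftrightarrow\partial\}$ from below. Optimize over $S$ and apply Jensen's inequality. ∎

**Lemma 3.3.** *Let $\alpha>0$, let $R\ge1$ be an integer, and let $X\subset Q_{3R}$. There is an interval $S$ with $Q_R\subset S\subset Q_{2R}$ and $J(X\cap S,X\setminus S)\le CR^{\alpha-2}|X|^2$.*

*Proof.* Let $N=|X|\ge1$. Call an interval $I$ crowded if $|X\cap I|>4N|I|/R$. There are finitely many crowded intervals. A minimal subfamily with the same union covers each site at most twice, so that union has at most $R/2$ sites.

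Choose $z_-\in[-2R,-R)$ and $z_+\in[R,2R)$ outside the union, and put $S=(z_-,z_+]$. Let $z$ be either of these two points. A pair $x\le z<y$ with $2^{j-1}<y-x\le2^j$ lies in $(z-2^j,z+2^j]$, which is not crowded. Therefore
$$J(X\cap S,X\setminus S)\le C\sum_{2^j\le12R}(2^jN/R)^2\,2^{j(\alpha-2)}\le CR^{\alpha-2}N^2.\qquad∎$$

*Proof of Proposition 3.1.*

**Step I: tilting the field.** We isolate a Bernoulli component of the field, in the spirit of [AGKW]. Let $h_x^-\le h_x^+$ be the minimum and the maximum of two independent copies of $h_0$, independently over $x$. With independent fair signs $\xi_x$, we may write $h_x=h_x^{\xi_x}$.

Given $B\subset\Lambda$, let $\mathbb E_t$ be the expectation under which the signs in $B$ have mean $t$. Its density is $\mathcal L_t=\prod_{x\in B}(1+t\xi_x)$. We claim that, for $0\le t\le1$,
$$\mathbb E_tF-\mathbb E_{-t}F\ge c\int_{-t}^t\sum_{x\in B}\mathbb E_s\Delta_x^\Lambda\,ds. \tag{3.1}$$

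Fix the fields off $x$, and set $h_x=u$. Then $\langle\sigma_x\rangle_\Lambda^\pm=\tanh\beta(u+b^\pm)$, where $b^-\le b^+$ and $|b^\pm|\le\bar J:=\sum_yJ_{0y}$. So $\Delta_x^\Lambda$ equals
$$\Delta(u)=\frac12\int_{b^-}^{b^+}\frac{\beta\,db}{\cosh^2\beta(u+b)}. \tag{3.2}$$
Differentiation gives
$$\frac d{ds}\mathbb E_sF=\sum_{x\in B}\mathbb E_s\int_{h_x^-}^{h_x^+}\Delta(u)\,du.$$
The tilt changes the law of $h_x$ by a density that is at most $2$. It thus suffices to prove, for fixed $b^\pm$,
$$\mathbb E\int_{h_0^-}^{h_0^+}\Delta(u)\,du\ge c\,\mathbb E\Delta(h_0). \tag{3.3}$$

By (3.2), $\Delta(u)\ge e^{-2\beta|u-v|}\Delta(v)$. Let $\tilde h_0$ be an independent copy of $h_0$. The left side of (3.3) is then at least
$$\mathbb E\Big[\Delta(h_0)\int_0^{|h_0-\tilde h_0|}e^{-2\beta u}du\Big].$$
Since the law is not a point mass, $\inf_v\mathbb P(|v-\tilde h_0|\ge\delta)>0$ for some $\delta>0$. This proves (3.3).

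For regular fields and $\beta\ge1$ the constant is independent of $\beta$. Indeed $\mathbb E\Delta(h_0)\le C\int\Delta=C(b^+-b^-)$, while the left side of (3.3) is
$$2\int\mathbb P(h_0<u)\,\mathbb P(h_0>u)\,\Delta(u)\,du\ge c\int_{|u|\le\bar J+1}\Delta(u)\,du\ge c(b^+-b^-).$$
In this case (3.1) extends to $\beta=\infty$ by dominated convergence.

**Step II: $m(L)\to0$.** This is the theorem of [AW]. We include a proof that covers all our field laws.

Take $B=\Lambda=Q_L$ and $n=|\Lambda|$, so that $|F|\le C\sqrt n$. Let $\Delta_x^\infty=\inf_\Lambda\Delta_x^\Lambda$. By the ergodic theorem, $n^{-1}\sum_{x\in\Lambda}\Delta_x^\infty$ converges in $L^2$ to $m(\infty)=\lim m(L)$.

Fix $M$ and put $t=M/\sqrt n$. For $|s|\le t$ we have $\mathbb E\mathcal L_s^2\le e^{M^2}$. By Cauchy–Schwarz, $n^{-1}\sum_x\mathbb E_s\Delta_x^\Lambda\ge m(\infty)-o(1)$, uniformly in such $s$. Now (3.1) gives $M\,m(\infty)\le C$. As $M$ is arbitrary, $m(\infty)=0$.

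For regular fields this holds for all $\beta\in[1,\infty]$, and $m(L)$ is continuous in $\beta$ on this compact set. By Dini's theorem the convergence is uniform. Apart from (3.1) and this convergence, no estimate below depends on $\beta$. We may therefore assume $\beta<\infty$ and pass to the limit at the end.

**Step III: a recursive inequality.** Let $R\ge1$ and $L\ge8R$ be integers. Take $\Lambda=Q_L$, $B=Q_R$ and $t=|B|^{-1/2}$. For $0\le r\le R$ define
$$\rho(r)=\tfrac12\big(\mathbb E_t\langle\sigma_0\rangle^+_{Q_r}-\mathbb E_{-t}\langle\sigma_0\rangle^-_{Q_r}\big),\qquad \Sigma=1+\sum_{r=0}^R\rho(r)^2.$$
The function $\rho$ is non-increasing. We show that
$$m(2L)\le C\big(R^{\alpha-3/2}\,\Sigma+R^{1/2}L^{\alpha-1}\rho(R)\big). \tag{3.4}$$

For $|s|\le t$ we have $\mathcal L_s\mathcal L_{-s}=(1-s^2)^{|B|}\ge\frac14$, hence $\mathcal L_s+\mathcal L_{-s}\ge1$. Also $\mathbb E\Delta_x^\Lambda\ge m(2L)$ for $x\in B$. So (3.1) gives
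$$\mathbb E_tF-\mathbb E_{-t}F\ge c\sqrt R\;m(2L). \tag{3.5}$$

For the opposite bound, couple fields $h\le h'$ with tilts $-t$ and $t$, independently over the sites and with $h=h'$ off $B$. By Lemma 2.5(a) and monotonicity in the field, $\mathbf P_{Q_r(x)}(x\in\mathcal C)\le\rho(r)$ for every $x$.

Choose a spanning forest of $\mathcal C$ rooted at the marked sites and at $\Lambda^c$, and apply Lemma 2.5(c). For distinct $x,y\in Q_{L/2}$ this gives
$$\mathbf P_\Lambda(x\in\mathcal C)\le\rho(R),\qquad \mathbf P_\Lambda(x,y\in\mathcal C)\le\rho\Big(R\wedge\tfrac{|x-y|-1}2\Big)^2.$$
In particular $\mathbf E_\Lambda|\mathcal C\cap Q_{3R}|^2\le CR\,\Sigma$.

Use Lemma 3.2 with the set $S$ that Lemma 3.3 assigns to $X=\mathcal C\cap Q_{3R}$. The pairs $x\in\mathcal C\cap S$, $y\in\mathcal C\setminus S$ fall into three classes.

- Those with $|y|\le3R$ contribute at most $CR^{\alpha-2}\cdot R\Sigma$.
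- Those with $3R<|y|\le L/2$ contribute at most $CR^\alpha\rho(R/2)^2\le CR^{\alpha-1}\Sigma$.
- Those with $|y|>L/2$ contribute at most $CR\rho(R)L^{\alpha-1}$.

Together with (3.5), this proves (3.4).

**Step IV: the effect of the tilt.** For $1<p\le2$ and $1\le r\le R$ we claim that
$$\rho(r)\le m(r)+C_pR^{-1/2}\Big(1+\sum_{k\ge0:\ 2^k\le r}2^{k/2}\,m(2^k)^{1/p}\Big). \tag{3.6}$$
Put $u_r=\langle\sigma_0\rangle^+_{Q_r}$ and write $u_r=u_1-\sum_{2^k\le r}w_k$, where $w_k=u_{2^k}-u_{2^{k+1}\wedge r}$. By FKG, $0\le w_k\le2\Delta_0^{Q_{2^k}}$, so $\|w_k\|_p\le2m(2^k)^{1/p}$.

The variable $w_k$ depends on $n_k\le5\cdot2^k$ sites, and $t^2n_k\le1$. Let $\mathcal L^{(k)}$ be the density of the tilt on these sites, and let $q=p/(p-1)$. Bonami's hypercontractive inequality [Bo] bounds the $L^q$ norm of a multilinear polynomial in the $\xi_x$ by the $L^2$ norm of the same polynomial evaluated at $\sqrt{q-1}\,\xi_x$. Hence
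$$\|\mathcal L^{(k)}-1\|_q\le\big((1+(q-1)t^2)^{n_k}-1\big)^{1/2}\le C_p\,t\,2^{k/2}.$$
By Hölder's inequality, $|\mathbb E_tw_k-\mathbb Ew_k|\le C_p\,t\,2^{k/2}m(2^k)^{1/p}$. The term $u_1$ contributes $Ct$. The minus boundary condition is treated in the same way, and (3.6) follows.

**Choice of the parameters.** Condition (2.1) implies the same condition with $\alpha=\frac12$. We use that value in the first two items.

• *A first power.* Suppose that $m(r)\le\delta$, with $r\ge1$ and $\delta$ small. Take $R=\lceil r\delta^{-2}\rceil$ and $L=\lceil R\delta^{-2}\rceil$. By (3.6), $\rho(r)\le\delta+C\sqrt{r/R}\le C\delta$, so $\Sigma\le CR\delta^2$. Then (3.4) gives $m(2L)\le C\delta^2$. Thus there is $\delta_0\in(0,1)$ such that, for $\delta\le\delta_0$,
$$m(r)\le\delta\quad\Longrightarrow\quad m(r\delta^{-5})\le\delta^{3/2}.$$
By Step II we can start from some $r_0$ with $m(r_0)\le\delta_0$. Iteration gives $m(r_j)\le\delta_j$, where $\delta_{j+1}=\delta_j^{3/2}$ and $r_j=r_0(\delta_0/\delta_j)^{10}$. By monotonicity, $m(r)\le Cr^{-1/15}$.

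• *The exponent $\frac12$.* Let $a^*>0$ be the supremum of the $a\le\frac12$ for which $m(r)\le Cr^{-a}$. Take $0<b<a^*$. By (3.6) with $p$ close to $1$, $\rho(r)\le Cr^{-b}$ for $1\le r\le R$. So (3.4) becomes
$$m(2L)\le C\big(R^{\alpha-\frac12-2b}+R^{\frac12-b}L^{\alpha-1}\big). \tag{3.7}$$
With $\alpha=\frac12$ and $R=\lfloor L^{1/(1+2b)}\rfloor$, the right side is at most $CL^{-2b/(1+2b)}$. Hence $a^*\ge2a^*/(1+2a^*)$, which forces $a^*=\frac12$.

• *The case $\alpha<\frac12$.* Take $R=\lfloor L/8\rfloor$ and $b$ close to $\frac12$ in (3.7). This gives $m(r)\le Cr^{-a}$ for some $a>\frac12$. The sum in (3.6) is then bounded for $p$ close to $1$, so $\Sigma\le C$ and $R^{1/2}\rho(R)\le C$. One more use of (3.4) gives $m(2L)\le CL^{\alpha-1}$. ∎

## 4 The size of the disagreement clusters

From now on $h'=h$. In this section $\beta<\infty$, and we only use $J(n)\le An^{-3/2}$. By Proposition 3.1,
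$$m(r)\le C(1+r)^{-a},\qquad a=0.49. \tag{4.1}$$
Let $K_x^L$ be the open cluster of $x$ in $V\cap Q_{L/2}$. It is empty if $x$ is not in that set.

**Proposition 4.1.** *For every $k$, $\ \sup_{L,x}\mathbf E_{Q_L}|K_x^L|^k<\infty$ and $\mathbf E|K_0|^k<\infty$.*

*Proof.* The second bound follows from the first, by Lemma 2.5(b) and monotone convergence.

We work under $\mathbf P_{Q_L}$, with a large integer $\ell$. We say that an event is *overwhelmingly likely* if it fails with probability $O(\ell^{-k})$ for every $k$, uniformly in $L$ and in its location. It suffices to show that $|K_x^L|\le\ell^2$ is overwhelmingly likely. We may assume $\ell^2\le L+1$, so every box of radius at most $3\ell$ centred in $Q_{L/2}$ lies in $Q_L$.

Call an edge *short* if its length is at most $\ell$, and *long* otherwise. Let $S_x\subset K_x^L$ be the cluster of $x$ formed by the short edges.

**Step I: short edges do not travel far.** For $z\in\mathbb Z$ let $U=(z-3\ell,z+3\ell]$. Let $X_z$ be the event that a path of short open edges in $V\cap U$ joins $(-\infty,z-2\ell]$ to $(z+2\ell,\infty)$.

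A self-avoiding such path contains an edge $uv$ with $u\le z<v$. The parts of the path before $u$ and after $v$ give edge-disjoint arms of radius $\ell$ at $u$ and at $v$, which do not use $uv$. Put $d=v-u$; there are $d$ pairs for each $d$. Apply Lemma 2.5(c) either to one box of radius $\ell$, or to two boxes of radius $(d-1)/2$. This gives
$$\mathbf P_U(X_z)\le C\sum_{d\le\ell}d^{-1/2}\min(\ell^{-a},d^{-2a})\le C\ell^{-a/3}\sum_{d\ge1}d^{-\frac12-\frac{4a}3}\le\frac12$$
for large $\ell$.

If $S_x$ reaches beyond $x+\ell^{1.001}$, then $X_z$ occurs for $z=x+(6j-3)\ell$ and all $1\le j\le\ell^{0.001}/6$. The corresponding intervals $U$ are disjoint, and given $V$ these events are independent. By Lemma 2.5(b) the probability is at most $2^{-\lfloor\ell^{0.001}/6\rfloor}$. The same holds to the left of $x$. Therefore
$$S_x\subset Q_{\ell^{1.001}}(x)\quad\text{is overwhelmingly likely.} \tag{4.2}$$

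**Step II: counting arms.** Let $I$ be an interval of $n$ sites, and let $1\le r\le n\wedge\ell$. Denote by $N(I,r)$ the number of $x\in I$ with $K_x^L\not\subset Q_r(x)$. We claim that
$$\mathbf E_{Q_L}N(I,r)^k\le C_k(nr^{-a})^k. \tag{4.3}$$
By symmetry it is enough to count the $x$ with $\max K_x^L>x+r$. In each cluster choose a spanning tree rooted at its rightmost site.

Let $x_1,\dots,x_j$ be distinct counted sites, with $j\ge2$, and let $d_i=\min_{l\ne i}|x_i-x_l|$. The trees give edge-disjoint arms in the disjoint boxes of radii $r\wedge\frac{d_i-1}2$ around the $x_i$. By Lemma 2.5(c) and (4.1), the probability that all these sites are counted is at most
$$C^j\prod_i(r\wedge d_i)^{-a}\le C^j\sum_\pi\prod_iM(x_i,x_{\pi(i)}).$$
Here $\pi$ runs over the maps of $\{1,\dots,j\}$ to itself with no fixed point. The matrix $M$, indexed by $I$, has entries $M(x,y)=(r\wedge|x-y|)^{-a}$ off the diagonal and $0$ on it.

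Since $2a<1$, both the row sums and the Hilbert–Schmidt norm of $M$ are at most $Cnr^{-a}$. Each component of the graph of $\pi$ is a cycle with trees attached. Sum over the tree vertices, starting from the leaves. For a cycle of length $l\ge2$ use $\operatorname{tr}M^l\le\|M\|_{HS}^l$. The sum over $x_1,\dots,x_j$ is then at most $C_j(nr^{-a})^j$. The same bound is immediate for $j=1$. As $nr^{-a}\ge1$, (4.3) follows.

**Step III: good blocks.** Partition $\mathbb Z$ into blocks of $\ell$ sites. Call a block $I$ *good* if
$$S_x\subset Q_{\ell^2}(x)\ \text{ and }\ |S_x|\le\ell\ \text{ for all }x\in I,\qquad\text{and}\qquad \sum_{x\in I}|S_x|\le4\ell^{1.46}. \tag{4.4}$$
We check that this is overwhelmingly likely.

Let $I^+$ be the $\ell^{1.001}$-neighbourhood of $I$. Note that $1.001-\frac23a<0.68$ and $1-0.46\,a<0.78$. By (4.2), (4.3) and Markov's inequality, it is overwhelmingly likely that the inclusion (4.2) holds for all $x\in I$, and that
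$$N(I^+,\ell^{2/3})\le\ell^{0.68},\qquad N(I,\ell^{0.46})\le\ell^{0.78}.$$

Assume these events, and let $x\in I$. If $|S_x|>2\ell^{2/3}+1$, then every site of $S_x$ is counted in $N(I^+,\ell^{2/3})$. So $|S_x|\le\ell^{0.68}$ in all cases. If $x$ is not counted in $N(I,\ell^{0.46})$, then $|S_x|\le3\ell^{0.46}$. Hence
$$\sum_{x\in I}|S_x|\le3\ell^{1.46}+\ell^{0.78}\ell^{0.68},$$
and $I$ is good.

**Step IV: the long edges are subcritical.** Condition on the fields, on $V$ and on the short edges. This fixes the sets $S_y$ and the good blocks, and leaves the long edges independent. Let $G$ be the union of the good blocks. For any site $u$ and large $\ell$,
$$\sum_{y\in G,\ |y-u|>\ell}p_{uy}|S_y|\le C\sum_{j\ge1}(j\ell)^{-3/2}\ell^{1.46}\le C\ell^{-0.04}\le\frac14. \tag{4.5}$$

Explore $K_x^L$, starting from the list $S_x$. At step $i$, take an untreated site $u$ of the list and reveal all its unrevealed long edges. For each such edge $uy$ that is open, add $S_y$ to the list. Let $Z_i$ be the sum of $|S_y|$ over these open edges with $y\in G$. Put $Z_i=0$ if the exploration has stopped.

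On $G$ we have $|S_y|\le\ell$, so $e^{|S_y|/\ell}-1\le2|S_y|/\ell$. By (4.5), the conditional expectation of $e^{Z_i/\ell}$ given the past is at most $e^{1/(2\ell)}$. Therefore
$$\mathbf P_{Q_L}\Big(\sum_{i\le\ell^2}Z_i\ge\ell^2-\ell\Big)\le e^{1-\ell/2}. \tag{4.6}$$

Fix $k\ge2$. It is overwhelmingly likely that all blocks within distance $\ell^{k+3}$ of $x$ are good. Except with probability $C\ell^{2-k/2}$, no open edge longer than $\ell^k$ is revealed in the first $\ell^2$ steps. When both events occur, these steps meet only good blocks.

If moreover $|K_x^L|>\ell^2$, the list has more than $\ell^2$ sites after $\ell^2$ steps. Since $|S_x|\le\ell$, the event in (4.6) then occurs. Thus $\mathbf P_{Q_L}(|K_x^L|>\ell^2)\le C_k\ell^{2-k/2}$ for every $k$. ∎

## 5 The upper bounds

We use the following consequence of the independence of the edges. If an event $\mathcal E$ is increasing in the edges, then
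$$\operatorname{Prob}\big(uv\text{ is open, and }\mathcal E\text{ holds when }uv\text{ is closed}\big)\le p_{uv}\operatorname{Prob}(\mathcal E). \tag{5.1}$$

*Proof of Theorem 2.1.*

**The truncated function.** On $\{0\leftrightarrow n\}$, take a self-avoiding open path in $V$ from $0$ to $n$. Let $uv$ be a longest edge of the path, traversed from $u$ to $v$. When $uv$ is closed,
$$u\in K_0,\qquad v\in K_n,\qquad |u-v|\,(|K_0|+|K_n|)\ge n.$$
This event is increasing. Sum (5.1) over $u$ and $v$, using $p_{uv}\le C|u-v|^{\alpha-2}$. For almost every field we obtain
$$\langle\sigma_0;\sigma_n\rangle=4P(0\leftrightarrow n)\le Cn^{\alpha-2}\,E\,(|K_0|+|K_n|)^{4-\alpha}. \tag{5.2}$$
Jensen's inequality and Proposition 4.1 give the second bound in (2.3). Also $\chi_0\ge1-\langle\sigma_0\rangle^2>0$.

**The boundary influence.** We have $m(L)=\mathbf P_{Q_L}(0\in\mathcal C)$. On this event, take a self-avoiding open path in $V$ from $0$ to $Q_L^c$. Let $i$ be the first index for which the $i$-th edge $uv$ has length at least $L/(4i^2)$. Since $\sum_i1/(4i^2)<\frac12$, this index exists, and the path up to $u$ lies in $Q_{L/2}$.

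When $uv$ is closed, $u\in K_0^L$ and $|K_0^L|\ge i$. By (5.1) and Proposition 4.1,
$$m(L)\le\mathbf E_{Q_L}\sum_{u\in K_0^L}\ \sum_{|v-u|\ge L/(4|K_0^L|^2)}p_{uv}\le CL^{\alpha-1}\,\mathbf E_{Q_L}|K_0^L|^{3-2\alpha}\le CL^{\alpha-1}. \tag{5.3}$$

**The averaged covariance.** The middle term of (2.4) equals
$$\mathbb E\langle\sigma_0;\sigma_n\rangle+\operatorname{Cov}_{\mathbb P}(\langle\sigma_0\rangle,\langle\sigma_n\rangle).$$
The last covariance is non-negative, by Harris' inequality for increasing functions of independent variables. To bound it from above, note that as $h_y$ varies, $\langle\sigma_x\rangle$ oscillates by at most
$$o_{xy}=\langle\sigma_x\mid\sigma_y=1\rangle-\langle\sigma_x\mid\sigma_y=-1\rangle=\frac{2\langle\sigma_x;\sigma_y\rangle}{1-\langle\sigma_y\rangle^2}.$$
The variable $o_{xy}$ does not depend on $h_y$. So we may compute its norm conditionally on $\{|h_y|\le M\}$, with $M$ large enough for this event to have positive probability. There the denominator is bounded below, and (2.3) gives $\|o_{xy}\|_2\le C(1+|x-y|)^{\alpha-2}$.

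Reveal the fields one at a time. Orthogonality of the martingale differences gives
$$\operatorname{Cov}_{\mathbb P}(\langle\sigma_0\rangle,\langle\sigma_n\rangle)\le\sum_y\|o_{0y}\|_2\|o_{ny}\|_2\le Cn^{\alpha-2}.\qquad∎$$

*Proof of Corollary 2.4.* Under $\mathbb E\mu$ the spins are stationary. They are also associated, by the FKG and Harris inequalities. Their covariances are summable by (2.4), and their variance is positive. By the theorem of Newman and Wright [NW], a stationary associated sequence with these two properties satisfies Donsker's invariance principle. ∎

## 6 Lower bounds and asymptotics

*Proof of Theorem 2.2.* For fixed $r$, let $\hat K_x$ be the open cluster of $x$ in $V\cap Q_r(x)$. By Lemma 2.5(a), $\chi_x=4E|K_x|$. By Proposition 4.1,
$$4E|\hat K_x|\uparrow\chi_x\quad\text{in }L^2(\mathbb P)\text{ as }r\to\infty. \tag{6.1}$$

**The truncated function.** Let $Y$ be the event that an open edge joins $\hat K_0$ to $\hat K_n$. Then $Y\subset\{0\leftrightarrow n\}$. Condition on $V$ and on the edges inside the two boxes. By (2.2),
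$$P(Y)=(4\beta+o(1))\,J(n)\,E\big[|\hat K_0||\hat K_n|\big]$$
as $n\to\infty$, uniformly in the field.

By FKG, conditioning on the spins outside $Q_{n/2}$ changes the law of the spins in $Q_r$ by at most $C\sum_{x\in Q_r}\Delta_x^{Q_{n/2}}$ in total variation. Hence $E[|\hat K_0||\hat K_n|]-E|\hat K_0|\,E|\hat K_n|\to0$ in $L^1(\mathbb P)$.

Suppose that $0\leftrightarrow n$ but $Y$ fails, and take $uv$ as in the proof of (5.2). Then the path from $0$ to $u$ leaves $Q_r$, or the path from $v$ to $n$ leaves $Q_r(n)$. So the argument for (5.2) applies with the additional increasing event
$$\{K_0\not\subset Q_r\}\cup\{K_n\not\subset Q_r(n)\},$$
whose $\mathbf P$-probability is at most $2m(r)$. By Cauchy–Schwarz,
$$\mathbf P(\{0\leftrightarrow n\}\setminus Y)\le Cn^{\alpha-2}m(r)^{1/2},$$
with $C$ independent of $r$.

Let $n\to\infty$ and then $r\to\infty$. With (6.1), this proves (2.5). The i.i.d. field is mixing, so $\mathbb E\chi_0\chi_n\to\chi^2$. This gives the first limit in (2.6).

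**The boundary influence.** Put $\kappa_r=\mathbf E|\hat K_0|$. By uniqueness, $\mathbf E_{Q_L}|\hat K_0|\to\kappa_r$ as $L\to\infty$. By (6.1), $4\kappa_r\uparrow\chi$.

An open edge from $\hat K_0$ to $Q_L^c$ implies $0\in\mathcal C$. Such an edge exists with probability $(4\beta\kappa_r+o(1))\phi(L)$. Hence $\liminf m(L)/\phi(L)\ge\beta\chi$.

For the converse, fix $\delta\in(0,1)$, and take the path and the edge $uv$ from the proof of (5.3). There are three cases.

- The path leaves $Q_r$ before using $uv$. Adding the event $\{K_0^L\not\subset Q_r\}$ in (5.3), we bound the probability by $CL^{\alpha-1}m(r)^{1/2}$.
- The path up to $u$ stays in $Q_r$, and $|v|>(1-\delta)L$. Then $u\in\hat K_0$, and the probability is at most $(4\beta\kappa_r+o(1))\,\phi((1-\delta)L)$.
- The path up to $u$ stays in $Q_r$, and $|v|\le(1-\delta)L$. Then $i\le2r+1$, so $|u-v|\ge c_rL$. The rest of the path contains an arm in $Q_{\delta L}(v)$. By Lemma 2.5(c), the probability is at most $C_rL^{\alpha-1}m(\delta L)=o(L^{\alpha-1})$.

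By (2.2), $\phi(L)$ is asymptotic to a positive multiple of $L^{\alpha-1}$. Let $L\to\infty$, then $\delta\to0$, then $r\to\infty$. This gives $\limsup m(L)/\phi(L)\le\beta\chi$. ∎

*Proof of Theorem 2.3.* The upper bounds are contained in Proposition 3.1. For the lower bound, use (3.2) with $x=0$ and $\Lambda=Q_L$.

Deleting the couplings between $0$ and $Q_L^c$ replaces $b^\pm$ by $b^\pm\mp\phi(L)$. The new system is again ferromagnetic, so $b^+-\phi(L)\ge b^-+\phi(L)$. For a regular field, $\mathbb E[\beta\cosh^{-2}\beta(h_0+b)]\ge c$, uniformly in $|b|\le\bar J$ and $1\le\beta<\infty$. Hence $m(L)\ge c\,\phi(L)$, and this passes to the limit $\beta\to\infty$. ∎

## 7 Appendix: Geometrical description of two replicas

The description below is the Edwards–Sokal coupling [ES] applied to the difference of two replicas. It is a long range version of the disagreement percolation of [AHP].

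Put
$$s=\frac{\sigma+\sigma'}2,\qquad \tau=\frac{\sigma-\sigma'}2,\qquad D=\{x\in\Lambda:s_x=0\},\qquad \phi_x=J(\{x\},\Lambda^c).$$
The sum of the Hamiltonians of $\sigma$ and $\sigma'$ is a function of $s$ and $h+h'$, plus
$$-2\sum_{\{x,y\}\subset D}J_{xy}\tau_x\tau_y-2\sum_{x\in D}\phi_x\tau_x-\sum_{x\in D}(h'_x-h_x)\tau_x .$$
Given $s$, the spins $\tau$ therefore form a ferromagnet on $D\cup\{\partial,g\}$, with $\tau_\partial=\tau_g=1$. Its random cluster measure has weights
$$2^{k(\omega)}\prod_{e\in\omega}v_e,\qquad v_{xy}=e^{4\beta J_{xy}}-1,\quad v_{x\partial}=e^{4\beta\phi_x}-1,\quad v_{xg}=e^{2\beta(h'_x-h_x)}-1. \tag{A.1}$$
Here $k(\omega)$ is the number of clusters that contain neither $\partial$ nor $g$.

In the Edwards–Sokal coupling, $\omega$ consists of the open edges and marks of Section 2.3 whose endpoints carry the same non-zero value of $\tau$. So $\mathcal C\cap\Lambda$ is the set of sites that $\omega$ joins to $\{\partial,g\}$. Given $s$ and $\omega$, the other clusters carry independent fair signs.

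Exchanging $h$ and $h'$ only changes $\tau_g$ to $-1$. In (A.1) this keeps exactly the configurations with $g\not\leftrightarrow\partial$. Summing over $s$, we obtain
$$\frac{Z^+_\Lambda[h]\,Z^-_\Lambda[h']}{Z^+_\Lambda[h']\,Z^-_\Lambda[h]}=P_\Lambda(g\not\leftrightarrow\partial). \tag{A.2}$$

*Proof of Lemma 2.5.*

(b) Condition on both replicas outside $U_1$. By FKG, $\sigma$ is then dominated on $U_1$ by $\mu^+_{U_1}$, and $\sigma'$ dominates $\mu^-_{U_1}$. The set $V$ increases with $\sigma$ and decreases with $\sigma'$. So the conditional expectation of $f_1$ is at most $E_{U_1}f_1$. Iterate over $i$.

(c) Given $V$, the edges and marks are independent, and the existence of an arm is an increasing event with a finite witness. The van den Berg–Kesten inequality [BK] bounds the probability that increasing events occur disjointly by the product of their probabilities. The conditional probability of an arm in $U_i$ is an increasing function of $V\cap U_i$. Its $P_{U_i}$-expectation is $P_{U_i}(x_i\in\mathcal C)$. Now apply (b).

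(a) The independent fair signs give $E_\Lambda\tau_x=P_\Lambda(x\in\mathcal C)$, which is the first identity.

For the second, take $h'=h$ and give both replicas the plus boundary condition in $Q_n$. The vertices $\partial$ and $g$ then disappear. By the symmetry $\tau\to-\tau$,
$$\langle\sigma_x;\sigma_y\rangle^+_{Q_n}=2E[\tau_x\tau_y]=4\operatorname{Prob}(x\leftrightarrow y).$$
The proof of (c) applies to this pair of replicas as well. So restricting the connection to $Q_r(x)$ changes the probability by at most $\Delta_x^{Q_r(x)}$, both here and under $P$. Let $n\to\infty$ and then $r\to\infty$. ∎
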